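\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\veps}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\Q}{\mathcal Q}

\begin{document}

\title[Linear combinations and components]{Compact linear combinations and connected components of composition operators on the Hardy space of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
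We characterize the compact linear combinations of composition operators on the Hardy--Hilbert space of Dirichlet series, with no assumption on the symbols. For polynomial symbols, of any degree and any characteristic, the answer is an explicit system of linear equations in the coefficients. We also decide when two operators with polynomial symbols lie in the same component.
\end{abstract}
\maketitle

\section{Introduction}

An analytic selfmap $\varphi$ of a plane domain acts on the analytic functions on that domain through the composition operator $C_\varphi f=f\circ\varphi$. Given a Hilbert space $H$ of such functions, let $\mathcal C(H)$ be the set of bounded composition operators on $H$, with the norm topology. Two questions about this set grew out of the work of Shapiro and Sundberg \cite{ss}. What are its connected components? Which differences, or more generally which linear combinations, of its elements are compact?

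Much is known for $H^2(\DD)$. MacCluer \cite{ma} proved that finite angular derivatives are preserved within a component. Gallardo-Guti\'errez, Gonz\'alez, Nieminen and Saksman \cite{ggns} found a noncompact operator in the component of the compact ones. Kriete and Moorhouse \cite{km} described the compact linear combinations for smooth symbols with finitely many contact points of finite order. Choe, Choi, Koo and Park \cite{cckp} showed that reproducing kernels detect the compactness of differences; see also \cite{ls}.

We study both questions on the space
\[ \HH=\Big\{f(s)=\sum_{n\geq1}a_nn^{-s}:\ \|f\|^2=\sum_{n\geq1}|a_n|^2<\infty\Big\} \]
of Hedenmalm, Lindqvist and Seip \cite{hls}. Write $\CC_\theta=\{\Re s>\theta\}$ and $\CC_+=\CC_0$. By \cite{gh,qs}, the symbols of the bounded composition operators on $\HH$ form the following class.

\medskip
\noindent\textbf{Definition.} A map $\varphi$ is in the \textbf{Gordon--Hedenmalm class} $\mathcal G$, and has \textbf{characteristic} $c\in\{0,1,2,\dots\}$, if
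\[ \varphi(s)=cs+\psi(s)\quad(c\geq1)\qquad\text{or}\qquad\varphi(s)=\tfrac12+\psi(s)\quad(c=0), \]
where $\psi$ is a Dirichlet series converging uniformly on each $\CC_\veps$, $\veps>0$, and $\Re\psi\geq0$ on $\CC_+$, with strict inequality when $c=0$. We speak of a \textbf{polynomial symbol} when $\psi$ is a Dirichlet polynomial.
\medskip

The compactness of a single operator was characterized by Brevig and Perfekt when $c=0$ \cite{bp} (see \cite{an} for the essential norm), and when $c\geq1$ and $\psi$ involves one prime \cite{bp2}. A sufficient condition for $c\geq1$ is given in \cite{ba}. For polynomial symbols, Bayart and Brevig \cite{bb} settled the case $c\geq1$ and gave partial criteria for $c=0$.

Our starting point is the paper of Bayart, Wang and Yao \cite{bwy}. They proved that a linear combination, with nonzero coefficients, of distinct operators with polynomial symbols of degree at most $2$ (or with linear symbols) is compact only if every term is, and that this fails in degree $3$. They characterized compact differences for polynomial symbols of positive characteristic whose contact points all have order $2$. They also gave necessary conditions and sufficient conditions for two operators to be in the same component.\footnote{We know of a later article entitled \emph{Compact linear combinations of composition operators on Hilbert spaces of Dirichlet series}, which we have not been able to consult.}

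We remove the restrictions on the symbols. Let $T=\sum_j\lambda_jC_{\varphi_j}$ be a finite linear combination. For arbitrary $\varphi_j\in\mathcal G$, we show that operators of different characteristics never cancel modulo compact operators, and we characterize the compactness of $T$ by the decay of explicit nonnegative functions built from the symbols (Theorem \ref{thm:general}). In characteristic zero the condition is a kernel test. In positive characteristic it is a condition on averages over cubes if finitely many primes are involved. With infinitely many primes it is less explicit, since it retains a supremum over the unit ball of $\HH$.

For polynomial symbols we then find all the relations. Let $\Psi_j$ be the Bohr lift of $\psi_j$. In a given positive characteristic, $T$ is compact if and only if $\sum_j\lambda_jn^{-\psi_j}\to0$ uniformly on $\CC_+$, and this amounts to the vanishing of certain sums of the $\lambda_j$, read off along analytic arcs (Theorem \ref{thm:positive}). In characteristic zero the answer is algebraic. Whenever an irreducible polynomial $q$ divides some $\Psi_j-i\tau$, $\tau\in\RR$, and divides $\Re\Psi_j$ exactly $\nu\geq1$ times, the coefficients of the symbols congruent to $\Psi_j$ modulo $q^{\nu+1}$ must add up to zero; these conditions are also sufficient (Theorem \ref{thm:zero}).

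Finally, Theorem \ref{thm:components} decides when two polynomial symbols give operators in the same component of the whole space $\mathcal C(\HH)$. It answers a question of \cite{bwy}. In characteristic zero, only the parts of the symbols supported on the powers of a single prime matter. For instance, the noncompact operator with symbol $\frac32-6^{-s}$ can be joined to the compact ones by an arc, whereas the one with symbol $\frac32-2^{-s}$ cannot.

\medskip
We write $X\lesssim Y$ if $X\leq CY$ for a constant $C$ which may depend on the symbols and on the coefficients $\lambda_j$, and $X\approx Y$ if $X\lesssim Y\lesssim X$.

\section{Preliminaries}

\subsection{Vertical limit functions and Bohr lifts}
We refer to \cite{hls,gh} for this material. Let $p_1<p_2<\cdots$ be the primes. We identify a completely multiplicative $\chi:\mathbb N\to\TT$ with $(\chi(p_l))_l\in\TT^\infty$, and we denote by $m$ the Haar probability measure of $\TT^\infty$ or $\TT^d$. It is invariant under $\chi\mapsto\chi_t$, where $\chi_t(n)=\chi(n)n^{-it}$. Put $f_\chi(s)=\sum a_n\chi(n)n^{-s}$. The map $f\mapsto\sum a_n\chi(n)$ identifies $\HH$ with a subspace of $L^2(m)$.

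For $\varphi\in\mathcal G$, the function $\phi_\chi(s)=cs+\psi_\chi(s)$ is a selfmap of $\CC_+$, and $\phi_\chi(2)$ stays in a compact subset of $\CC_+$. The limit $\Psi(\chi)=\lim_{x\to0^+}\psi_\chi(x)$ exists almost everywhere, and $\phi_\chi(it)=ict+\Psi(\chi_t)$. We set $R=\Re\Psi$. If $u$ is bounded and continuous on $\overline{\CC_+}$ and harmonic on $\CC_+$, then
\begin{equation}\label{eq:mean}
\int u(\Psi)\,dm=u(\psi(+\infty)).
\end{equation}
Taking $u(w)=\Re\sqrt{w/(1+\veps w)}$ and letting $\veps\to0$, we see that $|\Psi|^{1/2}$ is integrable. If $\psi$ is a Dirichlet polynomial in the first $d$ primes, then $\Psi$ is its Bohr lift, the polynomial such that $\psi(s)=\Psi(p_1^{-s},\dots,p_d^{-s})$. By Kronecker's theorem, the points $(p_l^{-it})_{l\leq d}$ are dense in $\TT^d$.

To a Dirichlet polynomial $f$ and a characteristic $c$ we attach
\[ F_\chi(w)=f_{\chi^c}(w)\quad(c\geq1),\qquad F_\chi(w)=F(w)=f(\tfrac12+w)\quad(c=0). \]
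Then $(C_\varphi f)_\chi=F_\chi\circ\phi_\chi$, and $C_\varphi f(\chi)=F_\chi(\Psi(\chi))$ in $L^2(m)$. For $x\geq0$ and $k\in\RR$,
\begin{equation}\label{eq:embed}
\int\!\!\int_k^{k+1}|F_\chi(x+it)|^2\,dt\,dm\lesssim\|f(\cdot+x)\|^2.
\end{equation}
This is an equality for $c\geq1$, and it is the embedding theorem of \cite{hls} for $c=0$. We shall also use the Littlewood--Paley formula
\begin{equation}\label{eq:lp}
\|f\|^2\approx|f(+\infty)|^2+\int\!\!\int_0^1|f_\chi'(x)|^2x\,dx\,dm,\qquad f\in\HH.
\end{equation}

\subsection{Poisson integrals}
Put $P(w)=\Re(1/w)$. If $F$ is bounded and continuous on $\overline{\CC_+}$ and analytic on $\CC_+$, then
\[ |F(w)|^2\leq h_F(w):=\frac1\pi\int_\RR P(w-iv)|F(iv)|^2\,dv, \]
and $h_F$ extends continuously to $\overline{\CC_+}$. The inequalities of Cauchy and Harnack give, for $\veps\leq1/2$,
\begin{equation}\label{eq:lip}
|w'-w|\leq\veps\Re w\ \Longrightarrow\ |F(w')-F(w)|^2\lesssim\veps^2h_F(w).
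\end{equation}
Our test function is
\[ \kappa(w)=(1+w)^{-2},\qquad\kappa(\infty)=0. \]
On $\overline{\CC_+}$ we have $|\kappa|\leq1$ and $\sigma^{-1}|\kappa(w/\sigma)|\leq P(\sigma+w)$ for $\sigma>0$.

\begin{lemma}\label{lem:poisson}
Let $\varphi\in\mathcal G$, $0<\sigma\leq1$ and $x\geq0$.
\begin{enumerate}
\item[(i)] If $c=0$, then $\int P(\sigma+\Psi-iv)\,dm\lesssim(1+v^2)^{-1}$.
\item[(ii)] If $c\geq1$, then $\int_\RR P(\sigma+\phi_\chi(it))\,dt\leq\pi/c$.
\item[(iii)] In both cases, $\int\!\int_\RR P(\sigma+\Psi(\chi)-iv)|F_\chi(x+iv)|^2\,dv\,dm\lesssim\|f\|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{eq:mean}. For (ii), the bounded harmonic function $u=P(\sigma+\phi_\chi)$ satisfies
\[ \int_\RR\frac{y^2}{y^2+t^2}u(it)\,dt=\pi yu(y)\leq\pi/c, \]
and we let $y\to+\infty$. For $c=0$, (iii) follows from (i) and \eqref{eq:embed}. For $c\geq1$ it follows from (ii), because replacing $(\chi,v)$ by $(\chi_t,-ct)$ has the effect
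\begin{equation}\label{eq:subst}
\Psi(\chi)-iv\mapsto\phi_\chi(it),\qquad F_\chi(x+iv)\mapsto f_{\chi^c}(x).\qedhere
\end{equation}
\end{proof}

The next lemma is obtained by inspecting the poles of a rational function.

\begin{lemma}\label{lem:poles}
Let $b_1,\dots,b_N\in\overline{\CC_+}\cup\{\infty\}$. If $\sum_j\lambda_j\kappa(b_j-iy)=0$ for infinitely many real $y$, then $\sum_{j:\,b_j=b}\lambda_j=0$ for every finite $b$.
\end{lemma}

\subsection{Reproducing kernels}
The reproducing kernel of $\HH$ is $K_w=\zeta(\overline w+\cdot)$. We need the classical bound
\begin{equation}\label{eq:zeta}
|\zeta(1+w)-w^{-1}|+|\zeta'(1+w)+w^{-2}|\lesssim(1+|w|)^{1/4},\qquad w\in\CC_+.
\end{equation}
Let $\Q$ be a finite set of primes, and put $K_{\Q,w}(s)=\prod_{p\in\Q}(1-p^{-\overline w-s})^{-1}$ for $w\in\CC_+$. Let $\psi_\Q$ be the part of $\psi$ supported on the integers whose prime factors are all in $\Q$, and let $\phi_\Q(s)=cs+\psi_\Q(s)$. By \cite[Section 3.3]{bwy}, $\phi_\Q$ is a selfmap of $\CC_+$ and
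\begin{equation}\label{eq:adjoint}
C_\varphi^*K_{\Q,w}=K_{\Q,\phi_\Q(w)}\quad(c\geq1),\qquad C_\varphi^*K_{\Q,w}=K_{\frac12+\phi_\Q(w)}\quad(c=0).
\end{equation}

\section{Compact linear combinations of arbitrary symbols}

\subsection{The criterion}
Let $\varphi_1,\dots,\varphi_N\in\mathcal G$ and $T=\sum_j\lambda_jC_{\varphi_j}$. Let $J_c$ be the set of $j$ such that $\varphi_j$ has characteristic $c$, and let $T_c=\sum_{j\in J_c}\lambda_jC_{\varphi_j}$. For $0<\sigma\leq1$ define
\begin{align*}
S_c(\sigma,v,\chi)&=\sum_{j\in J_c}\lambda_j\kappa\Big(\frac{\Psi_j(\chi)-iv}\sigma\Big),\\
B_0(\sigma,v)&=\frac1\sigma\int|S_0(\sigma,v,\chi)|^2\,dm(\chi),\\
B_c(\sigma,\chi)&=\frac c\sigma\int_\RR\Big|\sum_{j\in J_c}\lambda_j\kappa\Big(\frac{\phi_{j,\chi}(it)}\sigma\Big)\Big|^2dt\qquad(c\geq1).
\end{align*}
By Lemma \ref{lem:poisson},
\begin{equation}\label{eq:Bbound}
B_0(\sigma,v)\lesssim(1+v^2)^{-1},\qquad B_c(\sigma,\chi)\lesssim1.
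\end{equation}

\begin{theorem}\label{thm:general}
The operator $T$ is compact if and only if every $T_c$ is compact. Moreover:
\begin{enumerate}
\item[(a)] $T_0$ is compact if and only if $\sup_vB_0(\sigma,v)\to0$ as $\sigma\to0$.
\item[(b)] For $c\geq1$, $T_c$ is compact if and only if
\[ \sup_{\|f\|\leq1}\int B_c(\sigma,\chi)|f_{\chi^c}(\sigma)|^2\,dm(\chi)\xrightarrow{\sigma\to0}0. \]
\item[(c)] If $c\geq1$ and the $\psi_j$, $j\in J_c$, involve only the first $d$ primes, then $T_c$ is compact if and only if the averages of $B_c(\sigma,\cdot)$ over the cubes of side $\sigma$ in $\TT^d$ tend uniformly to $0$ as $\sigma\to0$.
\end{enumerate}
\end{theorem}

\subsection{Three lemmas}
The first lemma reduces the problem to one scale at a time. As in the study of differences on the disc \cite{cckp}, we pass to derivatives. Let $D_\sigma f=\sigma f'(\cdot+2\sigma)$. These operators are diagonal and uniformly bounded on $\HH$.

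\begin{lemma}\label{lem:scale}
If $\|TD_\sigma\|\to0$ as $\sigma\to0$, then $T$ is compact.
\end{lemma}
\begin{proof}
Put $\theta_\sigma(x)=x/\sigma+\sigma/x$. We claim that, for $\varphi\in\mathcal G$ and any Dirichlet polynomial $f=\sum_{n\geq2}a_nn^{-s}$, uniformly in $\sigma>0$,
\begin{equation}\label{eq:weighted}
\int\!\!\int_0^1|(C_\varphi f)'_\chi(x)|^2\theta_\sigma(\Re\phi_\chi(x))\,x\,dx\,dm\lesssim\sum_{n\geq2}|a_n|^2\theta_\sigma(1/\log n).
\end{equation}
By the invariance of $m$, we may replace the point $x$ by $s=x+it$ and integrate over $0<t<1$. On this square $\Re s\lesssim g(s,2)$, where $g(s,a)=\log|(s+\overline a)/(s-a)|$. Littlewood's inequality reads $\sum_{\phi_\chi(s)=w}g(s,2)\leq g(w,\phi_\chi(2))$. Hence the change of variables $w=\phi_\chi(s)$ bounds the left side of \eqref{eq:weighted} by a multiple of
\[ \int\!\!\int_{\CC_+}|F_\chi'(w)|^2\theta_\sigma(\Re w)\,g(w,\phi_\chi(2))\,dA(w)\,dm. \]
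Outside a small disc of fixed radius around $\phi_\chi(2)$, we have $g(w,\phi_\chi(2))\lesssim\Re w/(1+(\Im w)^2)$. The integral over that disc is dominated by the integral with the latter weight over the doubled disc, because $|F_\chi'|^2$ is subharmonic and $\theta_\sigma(\Re w)$ varies there by a bounded factor. By \eqref{eq:embed} we get the bound $\int_0^\infty\|f'(\cdot+x)\|^2\theta_\sigma(x)x\,dx$, and \eqref{eq:weighted} follows.

Now $f=16\int_0^\infty D_\sigma^2f\,d\sigma/\sigma$. For fixed $(\chi,x)$, consider the following functions of $\sigma$:
\[ \omega=|(TD_\sigma^2f)'_\chi(x)|,\qquad\omega_j=|(C_{\varphi_j}D_\sigma^2f)'_\chi(x)|,\qquad\vartheta_j=\theta_\sigma(\Re\phi_{j,\chi}(x)). \]
Since $\omega\lesssim\sum_j\omega_j$, we have $\omega\lesssim\sum_j\sqrt{\omega\omega_j}$. The integral $\int_0^\infty\vartheta_j^{-1/2}d\sigma/\sigma$ is an absolute constant, so the Cauchy--Schwarz inequality gives
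\[ |(Tf)'_\chi(x)|^2\lesssim\sum_j\int_0^\infty\omega\,\omega_j\vartheta_j^{1/2}\,\frac{d\sigma}\sigma. \]
We integrate against $x\,dx\,dm$ and apply the Cauchy--Schwarz inequality again. By \eqref{eq:weighted} for $D_\sigma^2f$, the triple integral of $\omega_j^2\vartheta_j$ is $\lesssim\|f\|^2$. By \eqref{eq:lp}, that of $\omega^2$ is at most a multiple of
\[ \int_0^\infty\|TD_\sigma\|^2\|D_\sigma f\|^2\frac{d\sigma}\sigma=\sum_{n\geq2}\veps_n|a_n|^2,\qquad\veps_n=\int_0^\infty\|TD_{y/\log n}\|^2ye^{-4y}dy. \]
Thus $\|Tf\|^2\lesssim|Tf(+\infty)|^2+\|f\|(\sum\veps_n|a_n|^2)^{1/2}$, and this extends to all $f\in\HH$ with $a_1=0$. Since $\veps_n\to0$, the operator $T$ maps weakly null sequences to norm null sequences.
\end{proof}

The second lemma separates the characteristics.

\begin{lemma}\label{lem:separate}
Suppose that $T$ is compact, and let $c\geq1$. As the real number $M$ tends to $+\infty$, the function
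\[ G_c=\sum_{j\in J_c}\lambda_jM^{-\Psi_j}C_{\varphi_j}f \]
tends to $0$ in $L^2(m)$, uniformly for $f=\sum_{n\leq M^{1/4}}a_nn^{-s}$ with $\|f\|\leq1$.
\end{lemma}
\begin{proof}
We have $\|C_{\varphi_j}f\|_\infty\leq\sum|a_n|\leq M^{1/8}$. Hence $\|G_c\|_\infty\lesssim M^{1/8}$, while $\|G_c\|_2\lesssim1$. Let $n$ be an integer in $[M,M+\sqrt M]$ and let $\delta=\log(n/M)$. By \eqref{eq:mean},
\[ \|n^{-\Psi_j}-M^{-\Psi_j}\|_2^2\leq\|1-e^{-\delta\Psi_j}\|_2^2\leq2-2\Re e^{-\delta\psi_j(+\infty)}\lesssim M^{-1/2}. \]
In $T(n^{-s}f)$, the terms of characteristic zero carry a factor $n^{-1/2}$. Therefore, in $L^2(m)$,
\[ T(n^{-s}f)=\sum_{c\geq1}\chi(n)^cG_c+O(M^{-1/8}). \]
The left side tends to $0$ uniformly, since $T$ is compact. We average the squared norm of the sum on the right over $n$. For $c\neq c'$ the functions $\chi(n)^{c-c'}$ are orthonormal, so their average has norm $O(M^{-1/4})$. The corresponding cross term is thus $\lesssim M^{-1/4}\|G_c\|_\infty\|G_{c'}\|_2\lesssim M^{-1/8}$. It follows that $\sum_c\|G_c\|_2^2\to0$.
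\end{proof}

\begin{lemma}\label{lem:pointwise}
Let $X,\veps>0$ and $\lambda_1,\dots,\lambda_N\in\CC$. There is $C>0$ such that, for all $a_1,\dots,a_N\in\overline{\CC_+}$ and all $F$ bounded and continuous on $\overline{\CC_+}$ and analytic on $\CC_+$,
\begin{multline*}
\int_\RR\Big|F(1+iv)\sum_j\lambda_j\kappa(a_j-iv)\Big|^2dv\leq\veps\sum_jh_F(1+a_j)\\
+C\int_0^1\!\!\int_X^{X+1}\Big|\sum_j\lambda_je^{-xa_j}F(1+a_j+iy)\Big|^2dx\,dy.
\end{multline*}
\end{lemma}
\begin{proof}
Otherwise, take a sequence of counterexamples with $C\to\infty$, normalized by $\sum_jh_F(1+a_j)=1$. By Harnack's inequality, $|F(1+a_j+iy)|\lesssim1$ for $0\leq y\leq1$, and
\[ \int_\RR|F(1+iv)|^2|\kappa(a_j-iv)|\,dv\leq\pi h_F(2+a_j)\leq2\pi. \]
So the left side of the inequality is bounded, and the double integral tends to $0$. Moreover, for $L>0$,
\begin{equation}\label{eq:tail}
\int_{|a_j-iv|\geq L}|F(1+iv)\kappa(a_j-iv)|^2\,dv\leq2\pi L^{-2}.
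\end{equation}
We shall show that the left side tends to $0$ along a subsequence, although it exceeds $\veps$.

We may assume that each $\Re a_j$ and each $a_j-a_{j'}$ either converges or tends to $\infty$. The indices with $\Re a_j\to\infty$ contribute $o(1)$ to both integrals, and we discard them. We group the others, putting $j$ and $j'$ together when $a_j-a_{j'}$ converges. For each group $I$, choose real numbers $t_I$ such that $a_j-it_I\to b_j\in\overline{\CC_+}$ for $j\in I$. By the theorems of Harnack and Montel, we may assume that $F(\cdot+it_I)\to F_I$ locally uniformly on $\CC_+$.

Since $|t_I-t_{I'}|\to\infty$ for $I\neq I'$, the Riemann--Lebesgue lemma shows that the double integral tends to
\[ \sum_I\int_0^1\!\!\int_X^{X+1}\Big|\sum_{j\in I}\lambda_je^{-xb_j}F_I(1+b_j+iy)\Big|^2dx\,dy. \]
Hence each integrand vanishes. Distinct exponentials are linearly independent, so for each $I$ either $F_I\equiv0$, or $\sum_{j\in I,\,b_j=b}\lambda_j=0$ for all $b$. In both cases $F_I(1+iv)\sum_{j\in I}\lambda_j\kappa(b_j-iv)\equiv0$. Together with \eqref{eq:tail}, this shows that $F(1+iv)\sum_{j\in I}\lambda_j\kappa(a_j-iv)\to0$ in $L^2(\RR)$ for each $I$, as required.
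\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
For $c\geq0$ put
\[ \beta_c(\sigma)=\sup_f\frac1\sigma\int\!\!\int_\RR|S_c(\sigma,v,\chi)F_\chi(\sigma+iv)|^2\,dv\,dm, \]
where $f$ runs over the Dirichlet polynomials of norm at most $1$. For $c\geq1$ this is the supremum in (b), by \eqref{eq:subst}. For $c=0$, \eqref{eq:embed} and \eqref{eq:Bbound} give
\[ \beta_0(\sigma)\lesssim\sum_{k\in\mathbb Z}\min\Big(\sup_vB_0(\sigma,v),\frac1{1+k^2}\Big). \]
Thus the conditions in (a) and (b) imply $\beta_c(\sigma)\to0$.

Assume that $\beta_c(\sigma)\to0$. Cauchy's formula gives
\[ T_cD_\sigma f(\chi)=-\frac1{2\pi\sigma}\int_\RR F_\chi(\sigma+iv)S_c(\sigma,v,\chi)\,dv. \]
Let $E$ be the set of $v$ at distance at most $L\sigma$ from some $\Im\Psi_j(\chi)$. Then $|E|\leq2NL\sigma$ and $\sigma^{-1}\int_{\RR\setminus E}|S_c|\,dv\lesssim1/L$. By the Cauchy--Schwarz inequality on $E$ and on its complement,
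\[ |T_cD_\sigma f(\chi)|^2\lesssim\frac1\sigma\int_\RR\big(L|S_c|^2+L^{-1}|S_c|\big)|F_\chi(\sigma+iv)|^2\,dv. \]
Lemma \ref{lem:poisson}(iii) now yields $\|T_cD_\sigma\|^2\lesssim L\beta_c(\sigma)+1/L$ for every $L>0$. Hence $T_c$ is compact, by Lemma \ref{lem:scale}.

Conversely, assume that $T$ is compact, and let $c\geq1$. Fix $X,\veps>0$. Suppose first that $\|f\|\leq1$ and that $f$ is supported on $n\leq e^{X/(4\sigma)}$. Apply Lemma \ref{lem:pointwise} to the points $\Psi_j(\chi)/\sigma$, $j\in J_c$, and to the function $w\mapsto F_\chi(\sigma w)$, and integrate in $\chi$. The left side becomes the integral defining $\beta_c$. The first term on the right is $\lesssim\veps$, by Lemma \ref{lem:poisson}(iii). The second tends to $0$ with $\sigma$, uniformly in $f$, by Lemma \ref{lem:separate} applied to $M=e^{x/\sigma}$ and $f(\cdot+\sigma+i\sigma y)$. If instead $f$ is supported on $n>e^{X/(4\sigma)}$, the integral defining $\beta_c$ is $\lesssim\|f(\cdot+\sigma)\|^2\leq e^{-X/2}$, by \eqref{eq:Bbound}. Therefore $\limsup\beta_c(\sigma)\lesssim\veps+e^{-X/2}$, and so $\beta_c(\sigma)\to0$.

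It follows that $T_c$ is compact for all $c\geq1$, and then so is $T_0$. The functions $f(s)=\sigma^{3/2}\zeta'(s+\frac12+\sigma-iv)$ are bounded in $\HH$ and tend weakly to $0$ with $\sigma$, uniformly in $v$. Their series converge absolutely on $\overline{\CC_{1/2}}$, and \eqref{eq:zeta} gives
\[ T_0f(\chi)=-\sigma^{-1/2}S_0(\sigma,v,\chi)+O\Big(\sigma^{3/2}\sum_j(1+|v|+|\Psi_j(\chi)|)^{1/4}\Big). \]
Since $|\Psi_j|^{1/2}$ is integrable, $B_0(\sigma,v)\to0$ uniformly for bounded $v$. By \eqref{eq:Bbound} the convergence is uniform on $\RR$. This proves the first assertion of the theorem. Taking $T=T_c$, we also get (a) and (b).

For (c), let $\Pi_\sigma(z)=\prod_{l\leq d}(1-p_l^{-2\sigma})|1-p_l^{-\sigma}z_l|^{-2}$, and write $z^c=(z_1^c,\dots,z_d^c)$. Let $\|f\|=1$. By subharmonicity, the integral of $|f_{\chi^c}(\sigma)|^2$ in the variables $z_l$, $l>d$, is at most $\int\Pi_\sigma(z^c\overline\xi)\,d\mu(\xi)$, where $\mu$ is the projection of $|f|^2dm$ on $\TT^d$. The kernel $z\mapsto\Pi_\sigma(z^c\overline\xi)$ has integral $1$ and varies by a bounded factor on each cube of side $\sigma$. So $\beta_c(\sigma)$ is at most a multiple of the largest average of $B_c(\sigma,\cdot)$ over such a cube. For the converse, let $f$ be $\prod_{l\leq d}(1-\overline{\xi_l}^{\,c}p_l^{-\sigma-s})^{-1}$ divided by its norm. Then $|f_{\chi^c}(\sigma)|^2\gtrsim\sigma^{-d}$ on the cube centered at $\xi$. \qed

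\section{Compact linear combinations of polynomial symbols}

By Theorem \ref{thm:general}, we may assume that all the symbols have the same characteristic. In this section the $\Psi_j$ are polynomials in $d$ variables, and $R_j=\Re\Psi_j$ on $\TT^d$.

\subsection{The case of positive characteristic}
For a real analytic arc $\gamma:(-1,1)\to\TT^d$, let
\[ I(j,\gamma)=\big\{j':\ (\Psi_{j'}-\Psi_j)(\gamma(x))=o\big(R_j(\gamma(x))\big)\text{ as }x\to0^+\big\}. \]
If $R_j\circ\gamma\equiv0$, the condition means that $\Psi_{j'}=\Psi_j$ on $\gamma$. For fixed $\gamma$, these sets are the classes of an equivalence relation. We shall use the curve selection lemma \cite[Proposition 8.1.13]{bcr}: every point of the closure of a semialgebraic set is the value at $0$ of a real analytic arc which lies in the set for $x>0$.

\begin{theorem}\label{thm:positive}
Let $\varphi_1,\dots,\varphi_N$ be polynomial symbols of characteristic $c\geq1$. The following are equivalent.
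\begin{enumerate}
\item[(i)] $\sum_j\lambda_jC_{\varphi_j}$ is compact.
\item[(ii)] $\sum_j\lambda_jn^{-\psi_j}\to0$ uniformly on $\CC_+$ as $n\to\infty$.
\item[(iii)] $\sum_{j'\in I(j,\gamma)}\lambda_{j'}=0$ for every $j$ and every real analytic arc $\gamma$ with $R_j(\gamma(0))=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We show that each assertion is equivalent to
\begin{equation}\label{eq:uniform}
a(\sigma):=\sup_{v\in\RR,\ z\in\TT^d}|S_c(\sigma,v,z)|\xrightarrow{\sigma\to0}0.
\end{equation}

By Lemma \ref{lem:poisson}(ii), $B_c\lesssim a(\sigma)$, so \eqref{eq:uniform} implies (i). Conversely, suppose that $a(\sigma)>\veps$. By \eqref{eq:subst}, the sum in the definition of $B_c$ exceeds $\veps$ in modulus at some $(\chi,t)\in\TT^d\times\RR$. The maps $(\chi,t)\mapsto\phi_{j,\chi}(it)$ are Lipschitz, so the sum exceeds $\veps/2$ on a ball of radius $\gtrsim\veps\sigma$. Hence some average in Theorem \ref{thm:general}(c) is $\gtrsim\veps^{d+3}$. Thus (i) implies \eqref{eq:uniform}.

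By Kronecker's theorem and the boundedness of the $\Psi_j$, (ii) says that $\sum_j\lambda_je^{-x\Psi_j}\to0$ uniformly on $\TT^d$ as the real number $x$ tends to $+\infty$. This implies \eqref{eq:uniform}, because $\kappa(w)=\int_0^\infty xe^{-x}e^{-xw}dx$. Suppose now that $\sum_j\lambda_je^{-\Psi_j(z_k)/\sigma_k}$ stays away from $0$ for some $z_k\in\TT^d$ and $\sigma_k\to0$. After extraction, all the quotients $R_j(z_k)/\sigma_k$ and $(\Psi_{j'}-\Psi_j)(z_k)/\sigma_k$ have limits, possibly infinite. Group $j$ and $j'$ together when the second limit is $0$. A group contributes $o(1)$ to the sum if the first limit is infinite or if its coefficients add up to $0$. So some group, containing $j$ say, has neither property. By Lemma \ref{lem:poles}, $S_c(\sigma_k,\Im\Psi_j(z_k)+y\sigma_k,z_k)$ has a nonzero limit for some real $y$, and \eqref{eq:uniform} fails.

Assume \eqref{eq:uniform}, and let $R_j(\gamma(0))=0$. Put $\sigma(x)=R_j(\gamma(x))+e^{-1/x}$. By analyticity, $(\Psi_{j'}-i\Im\Psi_j)(\gamma(x))/\sigma(x)$ has a limit $b_{j'}\in\overline{\CC_+}\cup\{\infty\}$ as $x\to0^+$. The limit $b_j$ is finite, and $b_{j'}=b_j$ exactly when $j'\in I(j,\gamma)$. Taking $v=\Im\Psi_j(\gamma(x))+y\sigma(x)$, we get $\sum_{j'}\lambda_{j'}\kappa(b_{j'}-iy)=0$ for all real $y$. Lemma \ref{lem:poles} gives (iii).

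Finally, assume (iii) and suppose that \eqref{eq:uniform} fails. For some $\veps>0$, the bounded semialgebraic set $\{(\sigma,v,z):0<\sigma\leq1,\ |S_c(\sigma,v,z)|\geq\veps\}$ has a point with $\sigma=0$ in its closure. Select an analytic arc $(\sigma(x),v(x),\gamma(x))$ issued from that point. Along it, each $(\Psi_j-iv)/\sigma$ has a limit $b_j$. If $b_j$ is finite, then $R_j\circ\gamma=O(\sigma)$, so $R_j(\gamma(0))=0$ and $b_{j'}=b_j$ for all $j'\in I(j,\gamma)$. By (iii), $S_c$ tends to $\sum_j\lambda_j\kappa(b_j)=0$ along the arc, a contradiction.
\end{proof}

Applying the curve selection lemma to the sets $\{|\Psi_0-\Psi_1|>\veps R_j\}$, we obtain a criterion for differences with no assumption on the order of contact.

\begin{corollary}
Let $\varphi_0,\varphi_1$ be polynomial symbols of the same positive characteristic. Then $C_{\varphi_0}-C_{\varphi_1}$ is compact if and only if, for every $\veps>0$, the inequality $|\Psi_0-\Psi_1|\leq\veps\min(R_0,R_1)$ holds on a neighbourhood of $\{R_0R_1=0\}$ in $\TT^d$.
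\end{corollary}

In contrast with the situation on the disc \cite{km}, the relations attached to one contact point need not be generated by compact differences.

\begin{example}
Let $Y$ be a polynomial with $\Re Y(z)=|1-z|^6$ on $\TT$, and let $\Psi=Y(z_1)+Y(z_2)+\delta(1-z_1)^2(1-z_2)^2$. For small $\delta>0$,
\[ R\approx|1-z_1|^6+|1-z_2|^6+|1-z_1|^2|1-z_2|^2. \]
Put $U=\eta(1-z_1)^6$ and $V=\eta(1-z_2)^6$, with $\eta>0$ small. Let $\varphi_1,\dots,\varphi_4$ be the symbols of characteristic $1$ with lifts $\Psi$, $\Psi+U$, $\Psi+V$ and $\Psi+U+V$. Along every analytic arc issued from $(1,1)$, one of $U$ and $V$ is $o(R)$. Hence $C_{\varphi_1}-C_{\varphi_2}-C_{\varphi_3}+C_{\varphi_4}$ is compact. The arcs $z_1=1$ and $z_2=1$ show that none of the six differences is compact.
\end{example}

\subsection{Contact factors}
We turn to characteristic zero. Let $\mathcal A$ be the set of functions of the polydisc algebra $A(\DD^d)$ with positive real part on $\DD^d$. Each $\Psi\in\mathcal A$ defines a symbol $\frac12+\Psi(p_1^{-s},\dots,p_d^{-s})\in\mathcal G$, whose operator we denote by $C[\Psi]$. By \eqref{eq:mean} and \eqref{eq:embed},
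\begin{equation}\label{eq:majorant}
\int h_F(\Psi)\,dm=h_F(\Psi(0))\lesssim\|f\|^2.
\end{equation}

We call $E\subseteq\TT^d$ \textbf{thin} if $\{e^{i\theta}z:\theta\in\RR,\ z\in E\}$ has measure zero. A compact set $\Lambda\subseteq\TT^d$ is \textbf{negligible} for $\Psi$ if $\Re\Psi=0$ on $\Lambda$ and $\Lambda\cap\Psi^{-1}(i\tau)$ is thin for every real $\tau$. The next lemma is modelled on the Aleksandrov--Clark measure estimate of \cite{ggns}; see \cite{do} for the use of these measures on the polydisc.

\begin{lemma}\label{lem:negligible}
Let $\Lambda$ be negligible for $\Psi\in\mathcal A$ and let $\veps>0$. There is an open set $U\supseteq\Lambda$ such that $\int_U|F(\widetilde\Psi)|^2dm\leq\veps\|f\|^2$ for all Dirichlet polynomials $f$ and all $\widetilde\Psi\in\mathcal A$ close enough to $\Psi$ in the uniform norm.
\end{lemma}
\begin{proof}
Adding an arbitrarily small constant, we may assume that $\Re\widetilde\Psi>0$ on $\overline\DD^d$. Let $U_k$ be the $1/k$-neighbourhood of $\Lambda$. By $|F|^2\leq h_F$, Fubini's theorem and \eqref{eq:embed}, it suffices to prove that
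\[ (1+t_k^2)\int_{U_k}P(\widetilde\Psi_k-it_k)\,dm\to0 \]
whenever $\widetilde\Psi_k\to\Psi$ uniformly and $t_k\to\tau\in[-\infty,+\infty]$. Since $\sup_{U_k}\Re\widetilde\Psi_k\to0$, this is clear if $\tau$ is infinite. Otherwise, let $V\supseteq\Lambda\cap\Psi^{-1}(i\tau)$ be an open set of small measure which is invariant under $z\mapsto e^{i\theta}z$. For large $k$, $|\widetilde\Psi_k-it_k|$ is bounded below on $U_k\setminus V$, so the integrand tends uniformly to $0$ there. By the mean value property on the circles $\{e^{i\theta}z\}$, the integral over $V$ equals $m(V)P(\widetilde\Psi_k(0)-it_k)\lesssim m(V)$.
\end{proof}

Let $\mathcal L$ be the ring of Laurent polynomials in $d$ variables, with the involution $Q^*(z)=\overline{Q(1/\overline z)}$. The common zeros in $\TT^d$ of two coprime elements of $\mathcal L$ form a thin set. Indeed, in the variables $z_1$ and $w_l=z_l/z_1$, $l\geq2$, eliminating $z_1$ gives a nonzero Laurent polynomial in $w$ alone which vanishes on that set.

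If $\Psi\in\mathcal A$ is a polynomial, we regard $R=(\Psi+\Psi^*)/2$ as a nonzero element of $\mathcal L$. Hopf's lemma for $\xi\mapsto\Psi(\xi z)$ shows that
\begin{equation}\label{eq:hopf}
z\in\overline\DD^d,\ \Re\Psi(z)=0\ \Longrightarrow\ \sum_lz_l\partial_l\Psi(z)\in(-\infty,0).
\end{equation}

\begin{definition}
An irreducible polynomial $q$ with $q(0)=1$ is a \textbf{contact factor} of $\Psi$ if it divides $R$ and divides $\Psi-i\tau$ for some real $\tau$. Its \textbf{order} is its multiplicity in $R$. We put $Z_q=\{z\in\TT^d:q(z)=0\}$.
\end{definition}

There are finitely many contact factors. By a $z_l$-circle we mean a subset of $\TT^d$ obtained by fixing all the variables except $z_l$.

\begin{lemma}\label{lem:contact}
Let $q$ be a contact factor of $\Psi$, dividing $\Psi-i\tau$.
\begin{enumerate}
\item[(i)] If $q$ depends on $z_l$, then $Z_q$ meets every $z_l$-circle, and $\partial_lq$ has no zero on $Z_q$.
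\item[(ii)] $q^*/q$ is a unit of $\mathcal L$, and $Z_q$ is not thin. Near each point of $Z_q$, the function $y=\Im\Psi-\tau$ is part of a system of smooth coordinates on $\TT^d$, and $q/y$ extends to a continuous function without zeros.
\item[(iii)] The sets $Z_q$ are pairwise disjoint, and all the contact factors of $\Psi$ depend on the same variables.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:hopf}, neither $(\Psi-i\tau)/q$ nor $\sum_lz_l\partial_lq$ has a zero on $Z_q$.

(i) The polynomial $q$ divides both $\Psi-i\tau$ and $(\Psi-i\tau)^*=2R-(\Psi-i\tau)$. So it has no zero in $\DD^d$ or in $(\CC\setminus\overline\DD)^d$. Fix the variables other than $z_l$ on the torus. By Hurwitz's theorem, the resulting polynomial in $z_l$ is zero or has only unimodular roots. It is nonconstant for a dense set of choices, so by compactness $Z_q$ meets every $z_l$-circle.

Suppose that $\partial_lq(z)=0$ with $z\in Z_q$. Then $\partial_l\Psi(z)=0$. By Hopf's lemma, $\Psi\equiv i\tau$ on the $z_l$-circle $\Gamma$ through $z$, so $\Gamma\subseteq Z_q$. Since $\sum_kz_k\partial_kq$ has no zero on $\Gamma$, the $z_l$-circle $e^{i\theta}\Gamma$ misses $Z_q$ for small $\theta\neq0$. This is a contradiction.

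(ii) The irreducible element $q^*$ divides $\Psi-i\tau$. It vanishes on the nonempty set $Z_q$, so it does not divide $(\Psi-i\tau)/q$. Hence it divides $q$. Consequently, $q$ is locally on $\TT^d$ the product of a smooth unimodular function and a real function whose differential does not vanish on $Z_q$. Thus $Z_q$ is a smooth hypersurface transversal to the circles $\{e^{i\theta}z\}$, and it is not thin. The function $y$ vanishes on $Z_q$, and $dy\neq0$ there by \eqref{eq:hopf}. This gives the last assertion.

(iii) If another contact factor $q'$ vanished at a point of $Z_q$, it would correspond to the same $\tau$ and would divide $(\Psi-i\tau)/q$, which is impossible. If $q$ depended on $z_l$ and $q'$ did not, then $Z_{q'}$ would contain a $z_l$-circle, and would meet $Z_q$ by (i).
\end{proof}

Let $\Psi_1,\dots,\Psi_N\in\mathcal A$ be polynomials, and let $q$ be a contact factor of order $\nu$ of $\Psi_j$. We call $z\in Z_q$ \textbf{generic} if, among the irreducible factors of all the $R_k$ and all the nonzero $\Psi_k-\Psi_{k'}$, only $q$ vanishes at $z$. The other points of $Z_q$ form a thin set, so generic points exist. Near a generic point, $R_j/y^\nu$ extends continuously without zeros. In particular $\nu$ is even and $R_j\approx|q|^\nu$ there.

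Let $\Lambda_j$ be the set of zeros of $R_j$ in $\TT^d$ which are not generic points for a contact factor of $\Psi_j$. This set is compact, by the last estimate. It is also negligible for $\Psi_j$. Indeed, a point of $\Lambda_j\cap\Psi_j^{-1}(i\tau)$ is a common zero of $R_j$ and of an irreducible factor of $\Psi_j-i\tau$. Either that factor is coprime to $R_j$, or it is a contact factor and the point is not generic.

\subsection{The case of zero characteristic}
The one-variable model for the next theorem, and for the tangential approach in its proof, is \cite{km}.

\begin{theorem}\label{thm:zero}
Let $\varphi_1,\dots,\varphi_N$ be polynomial symbols of characteristic zero. Then $\sum_j\lambda_jC_{\varphi_j}$ is compact if and only if, for every $j$ and every contact factor $q$ of $\Psi_j$, of order $\nu$,
\[ \sum_{j'\in I(j,q)}\lambda_{j'}=0,\qquad\text{where }I(j,q)=\{j':\ q^{\nu+1}\text{ divides }\Psi_{j'}-\Psi_j\}. \]
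In particular, $C_{\varphi_j}$ is compact if and only if $\Psi_j$ has no contact factor.
\end{theorem}
\begin{proof}
Suppose that $T$ is compact. Near a generic point of $Z_q$, use coordinates $(x,y)\in\RR^{d-1}\times\RR$ with $y=\Im\Psi_j-\tau$. For small $\eta>0$ put
\[ \sigma=\eta^\nu,\qquad v=\tau+\eta,\qquad y=\eta-u\sigma\quad(0<u<1). \]
Since $\nu\geq2$, we have $y^\nu/\sigma\to1$ as $\eta\to0$. Each nonzero $\Psi_{j'}-\Psi_j$ is a power of $q$ times a polynomial without zeros near the chosen point. Therefore
\[ \frac{\Psi_{j'}-iv}\sigma=\frac{\Psi_{j'}-\Psi_j}\sigma+\frac{R_j}\sigma-iu\longrightarrow b_{j'}(x)-iu, \]
where $b_{j'}(x)$ may be infinite, $b_j(x)$ is finite, and $b_{j'}(x)=b_j(x)$ exactly when $j'\in I(j,q)$. Now $dm\approx\sigma\,dx\,du$, and $B_0(\sigma,v)\to0$ by Theorem \ref{thm:general}. By Fatou's lemma, $\sum_{j'}\lambda_{j'}\kappa(b_{j'}(x)-iu)=0$ for almost all $(x,u)$. Lemma \ref{lem:poles} gives the required equation.

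Conversely, suppose that the equations hold. Since $q^*/q$ is a unit, $j'\in I(j,q)$ implies that $q^{\nu+1}$ divides $R_{j'}-R_j$. So $q$ is also a contact factor of order $\nu$ of $\Psi_{j'}$. For fixed $q$, the sets $I(j,q)$ therefore partition the indices which have $q$ as a contact factor.

Fix $0<\veps<1/2$, and let $U_j\supseteq\Lambda_j$ be given by Lemma \ref{lem:negligible}. Let $z\in\TT^d$. For each $j$, either $R_j(z)>0$, or $z\in\Lambda_j$, or $z$ is a generic point of $Z_q$ for a contact factor $q$ of $\Psi_j$. In the last case $q$ is determined by $z$. The indices of this last kind split into sets $I(j,q)$. On each of them the coefficients add up to $0$, and $|\Psi_{j'}-\Psi_j|\leq\veps R_j$ near $z$. By \eqref{eq:lip} and the compactness of $\TT^d$, there is $\delta>0$ such that
\[ |Tf|^2\lesssim\sum_j\Big(\big(\mathbf 1_{\{R_j\geq\delta\}}+\mathbf 1_{U_j}\big)|F(\Psi_j)|^2+\veps^2h_F(\Psi_j)\Big)\quad\text{on }\TT^d, \]
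with a constant independent of $\veps$ and $\delta$. By \eqref{eq:majorant}, $\|Tf\|^2\lesssim\sup_E|F|^2+\veps\|f\|^2$ for some compact set $E\subseteq\CC_+$ depending on $\veps$. This extends to all $f\in\HH$ and shows that $T$ is compact.
\end{proof}

\begin{remark}
The rigidity theorem of \cite{bwy} for distinct symbols of degree at most $2$ is a special case. In characteristic zero, $q^{\nu+1}$ has degree at least $3$, so $I(j,q)=\{j\}$. In positive characteristic, $R_j\circ\gamma=O(x^2)$ whenever $R_j(\gamma(0))=0$, so $I(j,\gamma)=\{j\}$ for a generic choice of $\gamma'(0)$.
\end{remark}

\section{Connected components and polynomial symbols}

\subsection{The classification}
We call two polynomials $\Psi_0,\Psi_1$ \textbf{comparable} if
\[ |\Psi_0-\Psi_1|\leq C\min(\Re\Psi_0,\Re\Psi_1)\quad\text{on }\TT^d \]
for some constant $C$. We write $\Psi^{(l)}(z)=\Psi(0,\dots,0,z_l,0,\dots,0)$, which is the Bohr lift of $\psi_{\{p_l\}}$.

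\begin{theorem}\label{thm:components}
Let $\varphi_0,\varphi_1$ be polynomial symbols. Then $C_{\varphi_0}$ and $C_{\varphi_1}$ lie in the same component of $\mathcal C(\HH)$ if and only if they have the same characteristic $c$ and one of the following holds:
\begin{enumerate}
\item[(a)] $c\geq1$, and $\Psi_0$ and $\Psi_1$ are comparable;
\item[(b)] $c=0$, and $\Psi_0^{(l)}$ and $\Psi_1^{(l)}$ are comparable for every $l$.
\end{enumerate}
In that case they are joined by an arc in $\mathcal C(\HH)$.
\end{theorem}

The characteristic is constant on each component \cite[Theorem 3.1]{bwy}, so we fix it from now on.

\subsection{The necessary condition}
The proof applies MacCluer's argument \cite{ma}, in the form used in \cite{bwy}, to rescaled limits of the symbols.

\begin{lemma}\label{lem:necessary}
Let $\varphi_0,\varphi_1$ be polynomial symbols whose operators lie in the same component. Let $\Q$ be a finite set of primes, containing $2$ and $3$ if $c\geq1$, and reduced to one prime if $c=0$. Then $|\psi_{0,\Q}-\psi_{1,\Q}|\lesssim\Re\psi_{0,\Q}$ on $i\RR$.
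\end{lemma}
\begin{proof}
We write $\phi$ for $\phi_\Q$. If the conclusion fails, there are $t_k\in\RR$ and $\sigma_k\to0^+$ with
\begin{equation}\label{eq:fail}
\Re\phi_0(it_k)\leq\sigma_k,\qquad|\phi_0(it_k)-\phi_1(it_k)|/\sigma_k\to\infty.
\end{equation}
Put $\tau_k=\Im\phi_0(it_k)$ and $s_k(w)=it_k+\sigma_kw$. To any symbol $\varphi$ of characteristic $c$ and any $p\in\Q$, attach the selfmaps of $\CC_+$
\[ g_{k,p}(w)=\frac{1-p^{i\tau_k-\phi(s_k(w))}}{\sigma_k\log p}\quad(c\geq1),\qquad g_{k,p}(w)=\frac{\phi(s_k(w))-i\tau_k}{\sigma_k}\quad(c=0). \]
After extraction, those of $\varphi_0$ converge to $aw+b$, where $a=\lim\phi_0'(it_k)$. Since $\Re\phi_0(s)\gtrsim\Re s$ for $0<\Re s\leq1$, the number $a$ is real and positive.

Let $\veps^2=\frac14(2a)^{-|\Q|}$. By connectedness, there is a finite chain of symbols of characteristic $c$ from $\varphi_0$ to $\varphi_1$ in which consecutive operators are at distance less than $\veps$. Extracting again, we may assume that for each member of the chain, $g_{k,p}$ converges locally uniformly to some $g_p$, which is either analytic with $\Re g_p\geq0$ or identically $\infty$. In the first case, by the Julia--Carath\'eodory theorem, $g_p(w)/w$ has a nontangential limit in $[0,\infty)$ at infinity. Call a member \emph{good} if, for all $p\in\Q$, $g_p$ is finite and this limit equals $a$. Thus $\varphi_0$ is good.

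Suppose that a good member $\varphi$ is followed by a member $\widetilde\varphi$ which fails to be good at the prime $p$. Fix $w\in\CC_+$ and let $e_k=K_{\Q,s_k(w)}/\|K_{\Q,s_k(w)}\|$. We have $\Re\phi(s_k(w))/\sigma_k\to\Re g_p(w)$, so \eqref{eq:adjoint} gives
\[ \lim_k\|C_\varphi^*e_k\|^2\geq\frac12\Big(\frac{\Re w}{\Re g_p(w)}\Big)^{|\Q|}. \]
Let $\rho_k$ be the squared cosine of the angle between the lines spanned by $C_\varphi^*e_k$ and $C_{\widetilde\varphi}^*e_k$. We claim that
\begin{equation}\label{eq:angle}
\limsup_k\rho_k\leq\frac{4\Re g_p(w)\Re\widetilde g_p(w)}{|\overline{g_p(w)}+\widetilde g_p(w)|^2},
\end{equation}
where the right side means $0$ if $\widetilde g_p\equiv\infty$.

To see this, evaluate $\phi$ and $\widetilde\phi$ at $s_k(w)$. Put $u=p^{i\tau_k-\phi}$, $\widetilde u=p^{i\tau_k-\widetilde\phi}$ and $\omega=\overline\phi+\widetilde\phi$. Then
\[ \rho_k\leq\frac{(1-|u|^2)(1-|\widetilde u|^2)}{|1-\overline u\widetilde u|^2}\quad(c\geq1),\qquad\rho_k=\frac{|\zeta(1+\omega)|^2}{\zeta(1+2\Re\phi)\zeta(1+2\Re\widetilde\phi)}\quad(c=0). \]
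This gives \eqref{eq:angle} when $\widetilde g_p$ is finite. Let $\widetilde g_p\equiv\infty$. For $c\geq1$ we get $\rho_k\lesssim\sigma_k/|1-\overline u\widetilde u|\to0$. For $c=0$, $\phi$ and $\widetilde\phi$ are analytic functions of $p^{-s}\in\DD$ with positive real part, so $\omega=O(1/\sigma_k)$. Since $1/\zeta(1+2\Re\widetilde\phi)\leq\min(1,2|\omega|)$, \eqref{eq:zeta} gives $\rho_k=O(\sigma_k/|\omega|+\sigma_k^{1/2})\to0$. The claim is proved.

If $\widetilde g_p$ is finite, then $\widetilde g_p(w)/w\to\widetilde a\neq a$. For $w=x(1+iL)$ and $x\to+\infty$, the right side of \eqref{eq:angle} tends to $4a\widetilde a/((a+\widetilde a)^2+L^2(a-\widetilde a)^2)$, which is small for large $L$. So in all cases we can choose $w$ such that the right side of \eqref{eq:angle} is at most $1/2$ and $\Re g_p(w)\leq2a\Re w$. Then
\[ \|C_\varphi-C_{\widetilde\varphi}\|^2\geq\liminf_k(1-\rho_k)\|C_\varphi^*e_k\|^2\geq\veps^2, \]
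a contradiction.

Hence $\varphi_1$ is good. Consider the bounded sequence $\delta_k=(\phi_1-\phi_0)(s_k(1))$. If $c=0$, we get $\delta_k=O(\sigma_k)$ at once. If $c\geq1$, both $2^{-\delta_k}$ and $3^{-\delta_k}$ are $1+O(\sigma_k)$. Since $\log2/\log3$ is irrational, this forces $\delta_k\to0$, and then again $\delta_k=O(\sigma_k)$. As $\phi_1-\phi_0$ is Lipschitz, this contradicts \eqref{eq:fail}.
\end{proof}

\subsection{Arcs in characteristic zero}
We say that two elements of $\mathcal A$ are \emph{joined} if their operators are joined by an arc in $\mathcal C(\HH)$.

\begin{lemma}\label{lem:continuity}
Let $t\mapsto\Psi_t\in\mathcal A$ be continuous for the uniform norm, and let $\Lambda$ be negligible for $\Psi_{t_0}$. Assume that each point of $\TT^d\setminus\Lambda$ has a neighbourhood on which $|\Psi_t-\Psi_{t_0}|\leq C|t-t_0|\Re\Psi_{t_0}$, for some $C$ and all $t$ near $t_0$. Then $t\mapsto C[\Psi_t]$ is norm continuous at $t_0$.
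\end{lemma}
\begin{proof}
Let $U$ be given by Lemma \ref{lem:negligible}. For $t$ near $t_0$, the integral of $|F(\Psi_t)-F(\Psi_{t_0})|^2$ over $U$ is at most $4\veps\|f\|^2$. On the compact set $\TT^d\setminus U$ the hypothesis holds with a single $C$. By \eqref{eq:lip} and \eqref{eq:majorant}, the integral over that set is $\lesssim C^2|t-t_0|^2\|f\|^2$.
\end{proof}

In the next two lemmas, $\Psi\in\mathcal A$ is a polynomial and $\Lambda_\Psi$ is the negligible set constructed before Theorem \ref{thm:zero}, with $N=1$.

\begin{lemma}\label{lem:axial}
If $\Re\Psi^{(l)}$ has a zero on $\TT^d$, then $\Psi$ is joined to $\Psi^{(l)}$.
\end{lemma}
\begin{proof}
Take $l=1$ and write $z=(z_1,z')$. For $z_1\in\TT$, the nonconstant coefficients of the polynomial $\Psi(z_1,\cdot)$ are twice the corresponding Fourier coefficients of $R(z_1,\cdot)\geq0$. Hence, on $\TT^d$,
\begin{equation}\label{eq:cara}
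|\Psi-\Psi^{(1)}|\lesssim\int R(z_1,z')\,dm(z')=\Re\Psi^{(1)}.
\end{equation}
If $\Re\Psi^{(1)}$ vanishes at $z_1=\xi$, it follows that $\Psi(\xi,\cdot)$ is an imaginary constant, so $1-\overline\xi z_1$ is a contact factor. By Lemma \ref{lem:contact}(iii), every contact factor $q$ then depends on $z_1$ only. If $\nu$ is its order, then $R\lesssim|q|^\nu$ on $\TT^d$, and \eqref{eq:cara} gives $|\Psi-\Psi^{(1)}|\lesssim|q|^\nu$. Therefore $|\Psi-\Psi^{(1)}|=O(R)$ near each point outside $\Lambda_\Psi$.

Lemma \ref{lem:continuity} now applies to $\Psi_t=(1-t)\Psi+t\Psi^{(1)}$, $0\leq t\leq1$. We take $\Lambda=\Lambda_\Psi$ at $t_0=0$. For $t_0>0$ we take $\Lambda=\varnothing$ and use \eqref{eq:cara}.
\end{proof}

In the remaining case we remove the contact gradually. This idea comes from \cite{ggns}, where a continuous singular Aleksandrov--Clark measure is removed piece by piece. On the polydisc we also need a suitable analytic extension from the contact set.

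\begin{lemma}\label{lem:nonaxial}
If no $\Re\Psi^{(l)}$ has a zero on $\TT^d$, then $\Psi$ is joined to an element of $\mathcal A$ whose real part is positive on $\TT^d$.
\end{lemma}
\begin{proof}
If $\Psi$ has no contact factor, then $\Lambda_\Psi=\{R=0\}$, and Lemma \ref{lem:continuity} applies to $\Psi+t$, $0\leq t\leq1$. Otherwise, let $q$ be the product of the contact factors and let $Z$ be its zero set in $\TT^d$. By Lemma \ref{lem:contact}(i), a contact factor depending only on $z_l$ would produce a zero of $\Re\Psi^{(l)}$. By the same lemma, we may therefore assume that all the contact factors depend on $z_1$ and $z_2$, and then $\partial_1q$ has no zero on $Z$. Let $L$ be the largest of their orders, which is even.

\emph{Step 1: we join $\Psi$ to some $\Phi\in\mathcal A$ with $\Phi=\Psi$ on $Z$ and $\Re\Phi\gtrsim|q|^L$ on $\TT^d$.} Let $i\tau_k$ be the distinct values of $\Psi$ on $Z$, and write
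\[ W=\prod_k(-i\Psi-\tau_k)=qr, \]
where $r$ is a polynomial. By \eqref{eq:hopf}, the gradient of $W$ is nonzero at every zero of $W$ in $\overline\DD^d$. So $q$ and $r$ have no common zero there. Since $\overline\DD^d$ is the spectrum of $A(\DD^d)$, there are $E_1,E_2\in A(\DD^d)$ with $E_1q^L+E_2r=1$.

Put $\Theta=W^L+\delta E_1q^L$. On $\TT^d$ we have $\Im W=O(R)$, so $\Re W^L\geq|W|^L-CR$. Where $|E_2r|\leq1/2$ we have $\Re(E_1q^L)\geq1/2$, and elsewhere $|W|\gtrsim|q|$. Hence, for small $\delta>0$ and some $\delta'>0$,
\[ \Re\Theta\geq\delta'|q|^L-CR,\qquad|\Theta|\lesssim|q|^L\qquad\text{on }\TT^d. \]
For $0\leq t\leq1/C$ we thus have $\Re(\Psi+t\Theta)\geq t\delta'|q|^L$ and $\Psi+t\Theta\in\mathcal A$. Lemma \ref{lem:continuity} applies at $t_0>0$ with $\Lambda=\varnothing$. It applies at $t_0=0$ with $\Lambda=\Lambda_\Psi$, because $|q|^L=O(R)$ near every point outside $\Lambda_\Psi$. We take $\Phi=\Psi+\Theta/C$.

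\emph{Step 2: there is a linear map $\mathcal E:C^\infty(\TT)\to A(\DD^d)$ such that}
\begin{equation}\label{eq:extension}
|\mathcal Ea(z)-a(z_1)|\lesssim\|a\|_{C^{2L+2}}|q(z)|^L,\qquad z\in\TT^d.
\end{equation}
Let $n$ be the degree of $q$ in $z_1$. For $z\in\DD^d$, write $q(z)=q(0,z')\prod_{k=1}^n(1-\alpha_kz_1)$, where the $\alpha_k$ depend on $z'$ and $|\alpha_k|\leq1$. Then
\[ H:=\frac{nq-z_1\partial_1q}{nq}=\frac1n\sum_{k=1}^n\frac1{1-\alpha_kz_1} \]
has real part greater than $1/2$. So $u=1-1/H$ is analytic on $\DD^d$, is bounded by $1$ and vanishes for $z_1=0$. The polynomial $nq-z_1\partial_1q$ has modulus at least $n|q|/2$ on $\overline\DD^d$ and has no zero on $Z$, so it has no zero on $\TT^d$. Hence $u$ has continuous boundary values, $u/z_1\in A(\DD^d)$, and $|1-u|\lesssim|q|$ on $\TT^d$.

For $k\geq1$ let
\[ Y_k(x)=x^k\sum_{l=0}^{L-1}\binom{k+l-1}{l}(1-x)^l. \]
The sum is a Taylor polynomial of $x^{-k}$ at $1$, so $Y_k-1$ vanishes to order at least $L$ at $1$. On $\overline\DD$ we have $|Y_k|\lesssim k^L$. Bernstein's inequality and Taylor's formula then give $|Y_k(x)-1|\lesssim k^{2L}|1-x|^L$ there. Therefore
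\[ \mathcal Ea=\sum_{k\geq0}\widehat a(k)z_1^k+\sum_{k\geq1}\widehat a(-k)z_1^{-k}Y_k(u) \]
belongs to $A(\DD^d)$ and satisfies \eqref{eq:extension}.

\emph{Step 3: we remove the contact along $Z$.} Let $b\in C^\infty(\RR)$ vanish on $(-\infty,0]$ and be positive elsewhere. For $-1\leq t\leq2$ put
\[ a_t(z_1)=b(t-\Re z_1),\qquad\Phi_t=\Phi+\veps\,\mathcal Ea_t. \]
If $\veps>0$ is small, then by \eqref{eq:extension}, on $\TT^d$,
\[ \Re\Phi_t\gtrsim a_t+|q|^L,\qquad|\Phi_t-\Phi_{t_0}|\lesssim|a_t-a_{t_0}|+|t-t_0||q|^L. \]
Thus $\Phi_t\in\mathcal A$, $\Phi_{-1}=\Phi$, and $\Re\Phi_2>0$ on $\TT^d$.

Fix $t_0$ and let $\Lambda=Z\cap\{\Re z_1=t_0\}$. This set is thin, because $q$ is coprime to every $z_1-\xi$. On it $\Phi_{t_0}=\Psi$, so it is negligible for $\Phi_{t_0}$. At a point outside $\Lambda$, either $\Re\Phi_{t_0}>0$ or $\Re z_1>t_0$. In the second case, $a_t$ vanishes near the point for all $t$ near $t_0$. In both cases the hypothesis of Lemma \ref{lem:continuity} holds, so $t\mapsto C[\Phi_t]$ is continuous.
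\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:components}]
The conditions are necessary by Lemma \ref{lem:necessary}, Kronecker's theorem and symmetry.

Assume (a). For $t$ in a complex neighbourhood of $[0,1]$, the real part of $(1-t)\Psi_0+t\Psi_1$ is nonnegative on $\TT^d$. So $\varphi_t=(1-t)\varphi_0+t\varphi_1$ belongs to $\mathcal G$, and $\|C_{\varphi_t}\|=1$ by \cite{gh}. The matrix entries of $C_{\varphi_t}$ are analytic in $t$. Hence $t\mapsto C_{\varphi_t}$ is analytic, and in particular continuous, in norm.

Assume (b). By Lemma \ref{lem:continuity} with $\Lambda=\varnothing$, two comparable polynomials in $\mathcal A$ are joined by a segment. So are two elements of $\mathcal A$ whose real parts are positive on $\TT^d$. Comparability also shows that $\Re\Psi_0^{(l)}$ and $\Re\Psi_1^{(l)}$ have the same zeros on $\TT^d$. If they have a zero for some $l$, we join $\Psi_0$, $\Psi_0^{(l)}$, $\Psi_1^{(l)}$ and $\Psi_1$ in turn, using Lemma \ref{lem:axial}. Otherwise we apply Lemma \ref{lem:nonaxial} to $\Psi_0$ and to $\Psi_1$.
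\end{proof}

\begin{example}
It is asked at the end of \cite[Section 3]{bwy} whether the symbols of characteristic $1$ with lifts
\[ \Psi_0=(1-z_1)\log3+2(1-z_2)\log2,\qquad\Psi_1=2(1-z_1)\log3+(1-z_2)\log2 \]
give operators in the same component. They do not. At $(e^{i\theta},1)$ with $\theta$ small, we have $|\Psi_0-\Psi_1|\approx|\theta|$ and $\Re\Psi_0\approx\theta^2$.
\end{example}

\begin{example}
Let $n\geq2$ and $\varphi(s)=\frac32-n^{-s}$. Then $R=\Psi\Psi^*/2$, so $C_\varphi$ is not compact, by Theorem \ref{thm:zero}. The compact composition operators of characteristic zero form a connected set \cite[Theorem 3.5]{bwy}. By Theorem \ref{thm:components}, $C_\varphi$ belongs to their component if and only if $n$ is not a prime power.
\end{example}

\end{document}
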